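\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\CT}{CT}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\st}{\mathrm{st}}

\title{The Inverse Problem for Bernstein--Sato Polynomials\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all Bernstein--Sato polynomials of hypersurfaces in characteristic $p>0$. Their roots are known to form a finite subset of $\Z_{(p)}\cap[-1,0)$ that contains $-1$ and is stable under multiplication by $p$ modulo $\Z$. We prove that every such set occurs, already for the cone over a smooth projective hypersurface defined over $\Fp$, and that the multiplicities of the corresponding $F$-jumping numbers in $(0,1)$ can be prescribed as well. As applications, we classify the sets of $F$-jumping numbers of polynomials modulo $\Z[\frac1p]$, and we realize every $\Fp$-representation without invariants of a cyclic group of order prime to $p$ as the middle \'etale cohomology of a smooth cyclic cover of a projective space.
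\end{abstract}

\section{Introduction}

The purpose of this paper is to decide which polynomials are Bernstein--Sato polynomials over an algebraically closed field $k$ of characteristic $p>0$. Building on work of Musta\c{t}\u{a}~\cite{Mus}, Bitoun in~\cite{Bit} attached a $b$-function to every nonconstant $f\in k[x_1,\dots,x_n]$. It is determined by its set of roots, and he proved that these are the negatives of the $F$-jumping numbers of $f$ in $\Z_{(p)}\cap(0,1]$ (see Definition~\ref{def:jump}). The theory has since been extended to arbitrary ideals~\cite{QG}, to singular rings~\cite{JNQ} and to $D$-modules~\cite{Tak}. We write
\[
    \Lambda=\Z_{(p)}\cap(0,1),\qquad \sigma(\lambda)=p\lambda-\lfloor p\lambda\rfloor,
\]
so that $\sigma$ permutes $\Lambda$ with finite orbits. By results of Blickle, Musta\c{t}\u{a} and Smith~\cite{BMS08}, the $F$-jumping numbers of $f$ in $\Lambda$ form a finite $\sigma$-stable set. First, we show that there is no other restriction:

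\begin{theorem}\label{thm:roots}
For a set $\Sigma\subset\Q$, the following are equivalent:
\begin{enumerate}
    \item\label{roots:any} $\Sigma$ is the set of Bernstein--Sato roots of a nonconstant polynomial over $k$, in some number of variables.
    \item\label{roots:smooth} $\Sigma$ is the set of Bernstein--Sato roots of a form over $\Fp$ that defines a smooth projective hypersurface.
    \item\label{roots:set} $\Sigma=\{-1\}\cup\{-\lambda:\lambda\in O\}$ for a finite $\sigma$-stable set $O\subset\Lambda$.
\end{enumerate}
\end{theorem}

For instance, if $p\equiv1\pmod N$, then every subset of $\{-\frac1N,\dots,-\frac{N-1}N\}$, together with $-1$, is a set of Bernstein--Sato roots. The situation over $\mathbb{C}$ is much more rigid. There, the roots for the cone over a smooth hypersurface depend only on its dimension and degree~\cite{Yan}. Moreover, for any complex polynomial, consecutive roots in $[-1,0)$ differ by at most the absolute value of the largest root, by the results of Ein, Lazarsfeld, Smith and Varolin in~\cite{ELSV}. So $-\frac13$ and $-1$ are never the only roots in $[-1,0)$ over $\mathbb{C}$, while Example~\ref{ex:seven} gives an explicit form over $\mathbb{F}_7$ with exactly these roots.

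The closest earlier results that we know of are computations for particular families. Hern\'andez studied diagonal hypersurfaces in~\cite{Her}, Quinlan-Gallego studied monomial ideals in~\cite{QGmon}, and the first $F$-jumping number of a form was restricted in~\cite{BS,HNWZ} and computed for generic forms by Smith and Vraciu in~\cite{SV}. Every set as in Part~\ref{roots:set} is contained in the set of roots of a power $x^N$, so the content of Theorem~\ref{thm:roots} is that all the unwanted roots can be removed.\\

Second, we determine the possible multiplicities $m_f(\lambda)=\dim_k\tau(f^{\lambda-\varepsilon})/\tau(f^\lambda)$, where $\tau$ denotes the test ideal:

\begin{theorem}\label{thm:mult}
A function $m\colon\Lambda\to\N$ equals $m_f$ for some polynomial $f$ defining a hypersurface with at most isolated singularities if and only if $m$ has finite support and $m\circ\sigma=m$. In this case, $f$ can be taken to be a form over $\Fp$ in at least two variables that defines a smooth projective hypersurface, and whose degree is prime to $p$ and divisible by any given integer prime to $p$.
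\end{theorem}

The proof has two steps. In Section~\ref{sec:laurent}, we solve the analogous problem on a torus, where no smoothness is required. We do so by constructing Laurent polynomials whose constant terms test for prescribed patterns of base-$p$ digits. In Section~\ref{sec:klein}, we turn such a Laurent polynomial into a form, replace each variable by a product of many variables, and add the Klein form $\sum_ix_i^{D-1}x_{i+1}$. This makes the hypersurface smooth. It does not change the relevant ranks, because a contribution of the Klein form would have to involve more of its monomials than the base-$p$ digits of $\lambda$ allow (Proposition~\ref{prop:klein}).\\

Third, we deduce two further realization results. The first of them concerns all the $F$-jumping numbers of a polynomial, and the second concerns the generalized Hasse--Witt invariants of cyclic covers.

\begin{corollary}\label{cor:classes}
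A subset of $\Q/\Z[\frac1p]$ is the image of the set of $F$-jumping numbers of a nonconstant polynomial over $k$ if and only if it is finite, contains $0$, and is stable under multiplication by~$p$.
\end{corollary}

\begin{corollary}\label{cor:covers}
Let $N$ be a positive integer prime to $p$, and let $V$ be a finite-dimensional $\Fp$-representation of $\mu_N(k)$ without nonzero invariants. Then there are a multiple $D$ of $N$ prime to $p$ and a smooth hypersurface $X=\{y^D=F(x_1,\dots,x_n)\}\subset\PP^n_k$, defined over $\Fp$, such that
\[
    H^{n-1}_{\textup{\'et}}(X,\Fp)\cong V
\]
as representations of $\mu_D(k)$. Here $\zeta\in\mu_D(k)$ acts on the left by pullback along $y\mapsto\zeta y$, and on the right through $\zeta^{D/N}$.
\end{corollary}

\section{$F$-Jumping Numbers and the Cartier Operator}\label{sec:cartier}

In this section, we express the multiplicities $m_F(\lambda)$ of a smooth form $F$ in terms of an operator on Laurent polynomials. Throughout the paper, $k$ is algebraically closed of characteristic $p>0$, and $q=p^e$ with $e\geq1$. We write $R=k[x_1,\dots,x_n]$, and we call a form \textbf{smooth} if it defines a smooth projective hypersurface.

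\begin{definition}\label{def:jump}
Let $f\in R$ be nonconstant.
\begin{enumerate}
    \item For an ideal $J\subset R$, we denote by $J^{[1/q]}$ the smallest ideal $I$ with $J\subset I^{[q]}$. For $t\geq0$, the \textbf{test ideal} $\tau(f^t)$ is the common value of $\langle f^{\lceil tq\rceil}\rangle^{[1/q]}$ for $q\gg0$.
    \item A number $\lambda>0$ is an \textbf{$F$-jumping number} of $f$ if $\tau(f^{t})\neq\tau(f^\lambda)$ for all $0\leq t<\lambda$.
    \item The \textbf{Bernstein--Sato roots} of $f$ are the numbers $-\lambda$, where $\lambda$ is an $F$-jumping number of $f$ in $\Z_{(p)}\cap(0,1]$. By the main theorem of~\cite{Bit}, these are exactly the roots of the $b$-function defined there by means of differential operators. The \textbf{Bernstein--Sato polynomial} is the product $b_f(s)=\prod_\lambda(s+\lambda)$ over these $\lambda$.
\end{enumerate}
\end{definition}

We collect the standard facts that we need in the following proposition:

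\begin{proposition}\label{prop:basic}
Let $f\in R$ be nonconstant. Then:
\begin{enumerate}
    \item\label{basic:discrete} The $F$-jumping numbers of $f$ are rational, finitely many of them lie in each bounded interval, and $\tau(f^{t+\varepsilon})=\tau(f^t)$ for $0<\varepsilon\ll1$.
    \item\label{basic:root} $\tau(f^{a/q})=\langle f^a\rangle^{[1/q]}$ for every $a\in\N$.
    \item\label{basic:dynamics} The number $1$ is an $F$-jumping number. If $\lambda$ is an $F$-jumping number, then so is $p\lambda$, and so is $\lambda-1$ when $\lambda>1$.
    \item\label{basic:smooth} If $t<1$, then the zero set of $\tau(f^t)$ lies in the singular locus of $\operatorname{Spec}R/\langle f\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
For item~\ref{basic:discrete} and the second assertion of item~\ref{basic:dynamics}, see Sections 2 and 3 of~\cite{BMS08}. Item~\ref{basic:root} is Lemma 2.1 in~\cite{BMS09}. It gives $\tau(f)=\langle f\rangle$ and $\tau(f^{1-1/q})\not\subset\langle f\rangle$, since $f^{q-1}\notin\langle f^q\rangle$, so $1$ is an $F$-jumping number. If $\mathfrak m$ is a maximal ideal with $f\notin\mathfrak m^2$, then $f^{q-1}\notin\mathfrak m^{[q]}$, so $\tau(f^{1-1/q})\not\subset\mathfrak m$ for every $q$. This proves item~\ref{basic:smooth}.
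\end{proof}

By item~\ref{basic:discrete}, the ideal $\tau(f^{\lambda-\varepsilon})$ is independent of $0<\varepsilon\ll1$, so the \textbf{multiplicity} $m_f(\lambda)$ of the introduction is well defined. By item~\ref{basic:smooth}, it is finite for $\lambda\in\Lambda$ when the hypersurface $f=0$ has at most isolated singularities.

\begin{definition}\label{def:stable}
Let $M$ be a free abelian group of finite rank, and let $k[M]$ be the corresponding ring of Laurent polynomials. For $0\neq H\in k[M]$, we denote by $\Delta(H)\subset M\otimes\mathbb{R}$ its Newton polytope and by $\CT(H)$ its constant term.
\begin{enumerate}
    \item The \textbf{Cartier operator} on $k[M]$ is
    \[
        U\Big(\sum_\gamma h_\gamma x^\gamma\Big)=\sum_\gamma h_{p\gamma}^{1/p}x^\gamma.
    \]
    It is additive and satisfies $U(g^ph)=gU(h)$. We write $U^e\circ H$ for the map $h\mapsto U^e(Hh)$.
    \item The \textbf{stable space} $S_q(H)$ is the sum of all finite-dimensional subspaces $W\subset k[M]$ with $U^e(HW)=W$.
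    \item For $0\neq g\in k[M]$ and $\lambda\in\Lambda$, we set $S(g,\lambda)=S_q(g^{\lambda(q-1)})$, where $q$ is chosen so that $\lambda(q-1)\in\Z$.
    \item If $\Phi$ is a $p^{-e}$-linear operator on a finite-dimensional space $W$, then its \textbf{stable part} is $W_{\st}=\bigcap_l\Phi^l(W)$, and its \textbf{stable rank} is $\dim W_{\st}$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:stable}
\begin{enumerate}
    \item \textup{The space $S(g,\lambda)$ does not depend on $q$. Indeed, replacing $q$ by $q^l$ replaces $\Phi=U^e\circ g^{\lambda(q-1)}$ by $\Phi^l$, and if $\Phi^l(W)=W$, then $\Phi$ maps $W+\Phi(W)+\cdots+\Phi^{l-1}(W)$ onto itself.}
    \item \textup{The Fitting decomposition of $W$ into $W_{\st}$ and a part on which $\Phi$ is nilpotent is functorial. Hence the stable rank is additive in short exact sequences.}
    \item \textup{For $\theta\in\Lambda\cup\{0\}$, let $c_j(\theta)=\lfloor p\,\sigma^j(\theta)\rfloor$, for $j\geq0$, be the base-$p$ digits of $\theta$. If $\theta(q-1)\in\Z$, they are periodic with period $e$, and $\theta(q-1)=\sum_{j=0}^{e-1}c_j(\theta)p^{e-1-j}$. Therefore}
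    \begin{equation}\label{eq:digits}
        U^e\circ g^{\theta(q-1)}=\big(U\circ g^{c_0(\theta)}\big)\big(U\circ g^{c_1(\theta)}\big)\cdots\big(U\circ g^{c_{e-1}(\theta)}\big).
    \end{equation}
\end{enumerate}
\end{remark}

We call a homomorphism of lattices \textbf{saturated} if it is injective with torsion-free cokernel. The first item of the next lemma is the usual contraction property of the Cartier operator, as used for example in~\cite{BV}.

\begin{lemma}\label{lem:stable}
Let $0\neq H\in k[M]$ and $\Phi=U^e\circ H$. Then:
\begin{enumerate}
    \item\label{stable:support} Every element of $S_q(H)$ is supported in $\frac1{q-1}\Delta(H)$. In particular, $S_q(H)$ is finite dimensional, and $\Phi$ is bijective on it.
    \item\label{stable:sub} If $W\subset k[M]$ is finite dimensional and $\Phi(W)\subset W$, then $W_{\st}=W\cap S_q(H)$.
    \item\label{stable:shift} If $A\in k[M]$ divides $H$, then $S_q(A^{q-1}H)=A\cdot S_q(H)$.
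    \item\label{stable:lattice} If $\iota\colon M\to M'$ is saturated, then $S_q(\iota(H))=\iota(S_q(H))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponents of $\Phi^l(x^\gamma)$ lie in $q^{-l}\gamma+\frac{1-q^{-l}}{q-1}\Delta(H)$. For $l\gg0$, every lattice point of this set lies in $\frac1{q-1}\Delta(H)$, since the lattice points outside a compact set have distance bounded away from zero from it. If $W=\Phi(W)$ is finite dimensional, then $W=\Phi^l(W)$ for all $l$, and the statement on supports follows. The operator $\Phi$ is surjective on $S_q(H)$ by definition, so it is bijective there. This proves item~\ref{stable:support}.

For item~\ref{stable:sub}, we have $\Phi(W_{\st})=W_{\st}$, so $W_{\st}\subset S_q(H)$. Conversely, $\Phi$ maps $W\cap S_q(H)$ injectively, and hence bijectively, to itself.

For item~\ref{stable:shift}, let $\Phi'=U^e\circ A^{q-1}H$. Then $\Phi'(h)=A\,U^e(\frac HAh)$, so $S_q(A^{q-1}H)\subset A\cdot k[M]$. Also $\Phi'(Ah)=A\Phi(h)$, so $\Phi'(AW)=AW$ if and only if $\Phi(W)=W$.

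For item~\ref{stable:lattice}, saturation implies that $U$ commutes with $\iota$, and that every point of $M'$ in $\frac1{q-1}\Delta(\iota(H))$ belongs to $\iota(M)$. By item~\ref{stable:support}, $S_q(\iota(H))$ is contained in $\iota(k[M])$, and the claim follows.
\end{proof}

We now take $M=\Z^n$ and set $\omega=x_1\cdots x_nR\subset k[M]$. We denote its part of degree $t$ by $\omega_t$, with $\omega_t=0$ if $t\notin\Z$. Write $h\in R$ as $\sum_\beta h_\beta^qx^\beta$, with $\beta\in\{0,\dots,q-1\}^n$ and $h_\beta\in R$. Then the $h_\beta$ generate $\langle h\rangle^{[1/q]}$, and $U^e(hx^{(q,\dots,q)-\beta})=h_\beta x_1\cdots x_n$. The monomials $x^{(q,\dots,q)-\beta}$ generate $\omega$ over $R^q$, so item~\ref{basic:root} of Proposition~\ref{prop:basic} gives
\begin{equation}\label{eq:tau}
    U^e(f^a\omega)=\tau(f^{a/q})\,\omega.
\end{equation}

\begin{lemma}\label{lem:necessary}
If $f\in R$ defines a hypersurface with at most isolated singularities, then $m_f$ has finite support in $\Lambda$, and $m_f(\lambda)=m_f(\sigma(\lambda))$ for every $\lambda\in\Lambda$.
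\end{lemma}

\begin{proof}
The support is finite by Proposition~\ref{prop:basic}. Let $c=c_0(\lambda)$, so that $\lambda=\frac{\sigma(\lambda)+c}p$. By~\eqref{eq:tau}, we have $U(f^c\tau(f^t)\omega)=\tau(f^{(t+c)/p})\omega$ for all $0\leq t\in\Z[\frac1p]$. Taking $t$ slightly smaller and slightly larger than $\sigma(\lambda)$, we see that $U\circ f^c$ induces a $p^{-1}$-linear surjection
\[
    \tau(f^{\sigma(\lambda)-\varepsilon})\omega\big/\tau(f^{\sigma(\lambda)})\omega\longrightarrow\tau(f^{\lambda-\varepsilon})\omega\big/\tau(f^\lambda)\omega.
\]
Thus $m_f(\lambda)\leq m_f(\sigma(\lambda))$, and equality holds because the orbit of $\lambda$ is a cycle.
\end{proof}

The next lemma is a form of the well-known relation between test ideals of forms and Hasse--Witt operators (compare~\cite{BS}). We include the short proof.

\begin{lemma}\label{lem:homogeneous}
Let $F\in R$ be a smooth form of degree $D$, and let $\lambda\in\Lambda$. Then
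\[
    m_F(\lambda)=\dim_k\big(S(F,\lambda)\cap\omega\big).
\]
\end{lemma}

\begin{proof}
Choose $q$ with $\lambda(q-1)\in\Z$, and set $\Phi=U^e\circ F^{\lambda(q-1)}$ and $a_l=\lambda(q^l-1)$, so that $\Phi^l=U^{el}\circ F^{a_l}$. The numbers $a_l/q^l$ tend to $\lambda$ from below, and the numbers $(a_l+1)/q^l$ tend to $\lambda$ from above. By~\eqref{eq:tau}, for $l\gg0$ we have
\[
    I:=\tau(F^{\lambda-\varepsilon})\omega=\Phi^l(\omega),\qquad
    I':=\tau(F^\lambda)\omega=\Phi^l(F\omega).
\]
These are graded submodules of $\omega$ with $\Phi(I)=I$ and $\Phi(I')=I'$, and $I/I'$ is finite dimensional.

The operator $\Phi$ maps $\omega_t$ to $\omega_{t'}$, where $t'-\lambda D=(t-\lambda D)/q$. It is surjective on $I/I'$. By considering a nonzero graded piece of $I/I'$ whose degree is farthest from $\lambda D$, we see that $I/I'$ is concentrated in degree $\lambda D$. Every nonzero homogeneous element of $I'=\Phi^l(F\omega)$ has degree greater than $(a_l+1)D/q^l>\lambda D$. Hence
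\[
    I/I'\cong I_{\lambda D}=\Phi^l(\omega_{\lambda D})=(\omega_{\lambda D})_{\st}
\]
for $l\gg0$. By Lemma~\ref{lem:stable}, the last space equals $S(F,\lambda)\cap\omega_{\lambda D}$, and all of $S(F,\lambda)$ lies in degree $\lambda D$.
\end{proof}

\section{Laurent Polynomials with Prescribed Constant Terms}\label{sec:laurent}

In this section, we construct a Laurent polynomial $P$ for which the dimensions of the spaces $S(P,\lambda)$ are prescribed. If the origin is the only interior lattice point of $\Delta(g)$, then $\CT(g^a)$ modulo $p$ is a product over the base-$p$ digits of $a$; see Samol and van Straten~\cite{SvS} and Mellit and Vlasenko~\cite{MV}. We use the same mechanism for several Laurent polynomials at once, and the following lemma shows that the factors of this product can be chosen freely.

\begin{lemma}\label{lem:moments}
Let $J$ be a finite set, let $\mathcal C=\{0,\dots,p-1\}^J$, and let $\rho\colon\mathcal C\to\Fp$ satisfy $\rho(0)=1$. Then there are a lattice $M$ and nonzero $A_j\in\Fp[M]$, for $j\in J$, such that:
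\begin{enumerate}
    \item\label{mom:thin} For every $\theta\in[0,1)^J$, the polytope $\sum_j\theta_j\Delta(A_j)$ contains no nonzero point of $M$.
    \item\label{mom:value} For every $c\in\mathcal C$, the product $A^c=\prod_jA_j^{c_j}$ satisfies $U(A^c)=\rho(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\neq c\in\mathcal C$, let $I_c=\{(j,l):j\in J,\ 1\leq l\leq c_j\}$ and $M_c=\Z^{I_c}/\Z(1,\dots,1)$. Let $z_{c,j,l}$ be the monomial corresponding to the basis vector of $\Z^{I_c}$ indexed by $(j,l)$. Thus a product of powers of the $z_{c,j,l}$, for a fixed $c$, equals $1$ if and only if all the exponents are equal. Let $M=\Z^J\oplus\bigoplus_{c\neq0}M_c$, and let $y_j$ be the monomials corresponding to the basis of $\Z^J$. Choose one element of each $I_c$. We set $\kappa_{c,j,l}=\kappa_c$ for the chosen element $(j,l)$ and $\kappa_{c,j,l}=1$ for the others, where the $\kappa_c\in\Fp$ will be determined below, and we define
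\[
    A_j=y_j+\sum_{c\neq0}\sum_{l=1}^{c_j}\kappa_{c,j,l}\,z_{c,j,l}.
\]
The term $y_j$ ensures that $A_j\neq0$.

Each of the symbols $y_j$ and $z_{c,j,l}$ occurs in only one of these sums. So a point of $\sum_j\theta_j\Delta(A_j)$ is a linear combination of their exponents with coefficients in $[0,1)$. Suppose that it lies in $M$. Then the coefficients of the exponents of the $y_j$ vanish. For each $c$, the coefficients of the exponents of the $z_{c,j,l}$ differ from one another by integers, so they are equal, and the component in $M_c$ vanishes too. This proves item~\ref{mom:thin}, for every choice of the $\kappa_c$.

The exponents of $U(A^c)$ are lattice points of $\sum_j\frac{c_j}p\Delta(A_j)$, so $U(A^c)=\CT(A^c)$ by item~\ref{mom:thin}. Let $c\neq0$, and write $|c|=\sum_jc_j$. A term in the expansion of $A^c$ is constant if and only if it involves no $y_j$ and, for each $c'\neq0$, it involves all the $z_{c',j,l}$ with a common exponent $n_{c'}$. Counting the factors taken from each $A_j$ gives $\sum_{c'}n_{c'}c'=c$. So either $n_c=1$ and all the other $n_{c'}$ vanish, or $n_{c'}\neq0$ only when $|c'|<|c|$. Therefore
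\[
    \CT(A^c)=\Big(\prod_jc_j!\Big)\kappa_c+\big(\text{a polynomial in the $\kappa_{c'}$ with $|c'|<|c|$}\big).
\]
Since every $c_j$ is less than $p$, the coefficient of $\kappa_c$ is nonzero in $\Fp$. By induction on $|c|$, we can therefore choose the $\kappa_c$ so that $\CT(A^c)=\rho(c)$ for every $c$.
\end{proof}

Lemma~\ref{lem:moments} allows us to impose a condition on the digits of several numbers at a common position. Applying it to $\lambda,p\lambda,\dots,p^{e-1}\lambda$, we can impose a condition on $e$ consecutive digits of $\lambda$.

\begin{proposition}\label{prop:laurent}
Let $m\colon\Lambda\to\N$ satisfy $m\circ\sigma=m$, and let $q=p^e\geq3$ be such that $m$ is supported in $\frac1{q-1}\Z$. Then there is a nonzero
\[
    P\in\Fp[t_1,\dots,t_\nu,z_1^{\pm1},\dots,z_r^{\pm1}],
\]
homogeneous of degree $q-1$ in $t_1,\dots,t_\nu$, such that $\dim_kS(P,\lambda)=m(\lambda)$ for every $\lambda\in\Lambda$.
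\end{proposition}

\begin{proof}
Let $\nu\geq1$ be an upper bound for $m$, and let $O_j=\{\lambda\in\Lambda:m(\lambda)\geq j\}$ for $1\leq j\leq\nu$. These sets are $\sigma$-stable. For $\theta\in\frac1{q-1}\Z\cap[0,1)$, let
\[
    w(\theta)=(c_0(\theta),\dots,c_{e-1}(\theta)).
\]
The word $w(\theta)$ determines $\theta$, and it is zero only for $\theta=0$.

Set $J=\{1,\dots,\nu\}\times\{0,\dots,e-1\}$, so that the elements of $\mathcal C$ are matrices of digits with $\nu$ rows and $e$ columns. Define $\rho(c)=1$ if $c=0$, or if $c$ has exactly one nonzero row, say the $j$th, and this row belongs to $w(O_j)$. Define $\rho(c)=0$ otherwise. Let $A_{j,l}\in\Fp[M]=\Fp[z_1^{\pm1},\dots,z_r^{\pm1}]$ be given by Lemma~\ref{lem:moments}, and set
\[
    g_j=\prod_{l=0}^{e-1}A_{j,l}^{p^l},\qquad P=\sum_{j=1}^\nu t_j^{q-1}g_j.
\]

Let $\lambda\in\Lambda$ and $a=\lambda(q-1)$. By item~\ref{stable:support} of Lemma~\ref{lem:stable}, $S(P,\lambda)$ is supported in $\lambda\Delta(P)$. At every point of this polytope, the $t$-coordinates are nonnegative and have sum $a$. Hence $S(P,\lambda)=0$ if $a\notin\Z$, as required. Suppose that $a\in\Z$, so that $0<a<q-1$. Then $S(P,\lambda)$ is contained in $\bigoplus_{\mathbf a}t^{\mathbf a}k[M]$, where $\mathbf a=(a_1,\dots,a_\nu)\in\N^\nu$ has sum $a$. We have
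\[
    P^a=\sum_{\mathbf a'}\binom a{\mathbf a'}t^{(q-1)\mathbf a'}g^{\mathbf a'},
\]
and $\mathbf a+(q-1)\mathbf a'\in q\Z^\nu$ only for $\mathbf a'=\mathbf a$, since all the entries lie in $[0,q)$. Thus, for $h\in k[M]$,
\[
    U^e(P^at^{\mathbf a}h)=\binom a{\mathbf a}t^{\mathbf a}\,U^e(g^{\mathbf a}h).
\]
So $U^e\circ P^a$ preserves each summand $t^{\mathbf a}k[M]$, and
\begin{equation}\label{eq:sum}
    \dim S(P,\lambda)=\sum_{\mathbf a\,:\,p\nmid\binom a{\mathbf a}}\dim S_q(g^{\mathbf a}).
\end{equation}

Fix $\mathbf a$, and put $\theta_{j,l}=\sigma^l(\frac{a_j}{q-1})\in[0,1)$. Then $(q-1)\theta_{j,l}$ is the remainder of $p^la_j$ modulo $q-1$, and it is positive unless $a_j=0$. Applying item~\ref{stable:shift} of Lemma~\ref{lem:stable} repeatedly, we get
\[
    \dim S_q(g^{\mathbf a})=\dim S_q(H),\qquad\text{where }H=\prod_{j,l}A_{j,l}^{(q-1)\theta_{j,l}}.
\]
By item~\ref{stable:support} of Lemma~\ref{lem:stable} and item~\ref{mom:thin} of Lemma~\ref{lem:moments}, $S_q(H)$ consists of constants. It is therefore one dimensional if $U^e(H)$ is a nonzero constant, and it is zero if $U^e(H)=0$.

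For $0\leq i<e$, let $c^{(i)}\in\mathcal C$ be the matrix with entries $c_i(\theta_{j,l})$. Its $j$th row is $w(\sigma^i(\frac{a_j}{q-1}))$. As in~\eqref{eq:digits}, $U^e\circ H$ is the composite of the operators $U\circ A^{c^{(i)}}$, so item~\ref{mom:value} of Lemma~\ref{lem:moments} gives
\[
    U^e(H)=\prod_{i=0}^{e-1}\rho(c^{(i)}).
\]
If two of the $a_j$ are nonzero, then every $c^{(i)}$ has at least two nonzero rows, and this product vanishes. Otherwise $a_j=a$ for a single $j$, and $\binom a{\mathbf a}=1$. Since $O_j$ is $\sigma$-stable, the product is then $1$ if $\lambda\in O_j$ and $0$ if $\lambda\notin O_j$. By~\eqref{eq:sum}, $\dim S(P,\lambda)$ is the number of $j$ with $\lambda\in O_j$, which is $m(\lambda)$.
\end{proof}

\section{Smoothing by Klein Forms}\label{sec:klein}

In this section, we pass from Laurent polynomials to smooth forms. Clearing denominators in $P$ is not enough, since the resulting hypersurface has multiple components, and these can produce further roots. We index the variables of $R$ by $i\in\Z/n\Z$, where $n\geq2$, and we consider the Klein form
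\[
    G=\sum_{i\in\Z/n\Z}x_i^{D-1}x_{i+1}.
\]

\begin{lemma}\label{lem:smooth}
Let $f\in R$ be a form of degree $D\equiv1\pmod p$ that is divisible by $(x_1\cdots x_n)^2$, and assume that $\partial_{i_0}(f)=0$ for some $i_0$. Then $f+G$ is smooth.
\end{lemma}

\begin{proof}
As $p\mid D-1$, we have $\partial_i(f+G)=\partial_i(f)+x_{i-1}^{D-1}$. At a common zero of these derivatives, the equation for $i=i_0$ gives $x_{i_0-1}=0$. Every $\partial_i(f)$ is divisible by $x_1\cdots x_n$, so it vanishes at this point. The equations then give $x_{i-1}=0$ for every $i$.
\end{proof}

The following proposition is the main step. As in Hern\'andez's computations for diagonal hypersurfaces~\cite{Her}, we use the fact that at most $p-1$ monomials can contribute at each base-$p$ digit.

\begin{proposition}\label{prop:klein}
Let $D>p$, let $L$ be an integer with $p^L\geq D^3$, and partition $\Z/n\Z$ into blocks, each with more than $2(p-1)L$ elements. Let $0\neq f\in R$ be a form of degree $D$ that is a polynomial in the products $\prod_{i\in B}x_i$ over the blocks $B$, and set $F=f+G$. Then, for every $\lambda\in\Lambda$,
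\[
    \dim_k\big(S(F,\lambda)\cap\omega\big)=\dim_k\big(S(f,\lambda)\cap\omega\big).
\]
\end{proposition}

\begin{proof}
Choose $q$ with $\lambda(q-1)\in\Z$, and write $c_j=c_j(\lambda)$. By Lemma~\ref{lem:stable}, the two sides are the stable ranks of
\[
    \Phi_F=U^e\circ F^{\lambda(q-1)}\qquad\text{and}\qquad\Phi_f=U^e\circ f^{\lambda(q-1)}
\]
on $W=\omega_{\lambda D}$. We may assume that $\lambda D\in\Z$, since otherwise $W=0$. Then $\sigma^j(\lambda)\in\frac1D\Z$, so
\begin{equation}\label{eq:gap}
    \sigma^j(\lambda)\leq1-\frac1D\qquad\text{for every }j\geq0.
\end{equation}

\emph{Step 1: reduction to closed paths.} Factor $\Phi_F$ as in~\eqref{eq:digits}, and expand each $F^{c_j}$ as a sum of products of $c_j$ terms of $f$ or of $G$, without collecting equal monomials. This writes $\Phi_F$ as a sum of operators on $W$, each of which sends every monomial to a scalar multiple of a monomial. We call such a summand \emph{pure} if it involves no term of $G$. The sum of the pure summands is $\Phi_f$.

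Consider the directed graph whose vertices are the monomials of $W$, with an arrow from $x^{\gamma'}$ to $x^\gamma$ for each summand that sends $x^{\gamma'}$ to a nonzero multiple of $x^\gamma$. Order its strongly connected components so that no arrow leads to a later component. This gives a filtration of $W$ that is preserved by $\Phi_F$ and by $\Phi_f$. On the successive quotients, only the arrows within a component contribute, and these arrows lie on closed paths. Since the stable rank is additive, it suffices to show that every arrow on a closed path comes from a pure summand.

\emph{Step 2: the equations of a closed path.} Fix a closed path. We read it backwards, repeat it indefinitely, and split each arrow into the $e$ factors of~\eqref{eq:digits}. This gives a periodic sequence $\gamma(0),\gamma(1),\ldots\in\Z^n$, where $x^{\gamma(j)}$ is obtained from $x^{\gamma(j+1)}$, up to a nonzero scalar, by multiplying by $c_j$ terms of $f$ or $G$ and applying $U$. Let $s_i(j)$ be the number of these terms that are the term $x_i^{D-1}x_{i+1}$ of $G$, and let $\beta(j)$ be the sum of the exponents of the terms taken from $f$. Then $\beta_i(j)$ depends only on $j$ and the block of $i$, and
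\[
    p\gamma_i(j)=\gamma_i(j+1)+\beta_i(j)+(D-1)s_i(j)+s_{i-1}(j),\qquad\sum_is_i(j)\leq c_j\leq p-1.
\]
We must show that all the $s_i(j)$ vanish. Fix $j$, and set
\[
    \alpha_i=\sum_{l\geq0}\frac{s_i(j+l)}{p^{l+1}},\qquad
    \xi_i=(D-1)\alpha_i+\alpha_{i-1}.
\]
Since the sequence $\gamma$ is bounded, iterating the recursion gives
\[
    \gamma_i(j)=\xi_i+\sum_{l\geq0}\frac{\beta_i(j+l)}{p^{l+1}}.
\]
The left side is an integer, and the sum depends only on the block of $i$. Hence the fractional part of $\xi_i$ depends only on the block of $i$. In addition, $s_i(j+l)\leq c_{j+l}$ and~\eqref{eq:gap} give
\begin{equation}\label{eq:alpha}
    0\leq\alpha_i\leq\sigma^j(\lambda)\leq1-\frac1D.
\end{equation}

\emph{Step 3: the fractional parts are small.} Call $i$ \emph{idle} if $s_i(j+l)=0$ for $0\leq l<L$. In this case $\alpha_i\leq p^{-L}\leq D^{-3}$. At most $(p-1)L$ indices are not idle, so there are at most $2(p-1)L$ indices $i$ for which $i$ or $i-1$ is not idle. Every block therefore contains an index $i$ such that $i$ and $i-1$ are both idle, and for this index $0\leq\xi_i\leq D^{-2}$. By Step 2, the fractional part of every $\xi_i$ is at most $D^{-2}$.

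\emph{Step 4: conclusion.} Suppose that $\alpha_i\leq D^{-2}$ for some $i$. By~\eqref{eq:alpha},
\[
    0\leq\xi_i\leq\frac{D-1}{D^2}+1-\frac1D<1.
\]
So $\xi_i$ equals its fractional part, and Step 3 gives $\alpha_{i-1}\leq\xi_i\leq D^{-2}$. Starting from an idle index and going around $\Z/n\Z$, we conclude that $\alpha_i\leq D^{-2}<\frac1p$ for every $i$. As $\alpha_i\geq s_i(j)/p$, this forces $s_i(j)=0$ for every $i$.
\end{proof}

The lower bound on the size of the blocks is logarithmic in $D$, whereas enlarging the blocks increases the degree only linearly. So the hypothesis of Proposition~\ref{prop:klein} can always be achieved:

\begin{proposition}\label{prop:smoothing}
Let $0\neq P\in\Fp[t_1,\dots,t_\nu,z_1^{\pm1},\dots,z_r^{\pm1}]$ be homogeneous of degree $N\geq2$ in $t_1,\dots,t_\nu$, where $p\nmid N$. Then there is a smooth form $F$ over $\Fp$ in at least two variables, of degree $D\equiv1\pmod p$ with $N\mid D$, such that $m_F(\lambda)=\dim_kS(P,\lambda)$ for every $\lambda\in\Lambda$.
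\end{proposition}

\begin{proof}
Take new variables $u_0,u_1,\dots,u_{\nu+r},v,y$ and an integer $E\geq1$. Set $Y=vy^p(u_0u_1\cdots u_{\nu+r})^{pE}$, and substitute
\[
    t_j\longmapsto\frac{u_j}{u_0}\,Y,\qquad z_i\longmapsto\frac{u_{\nu+i}}{u_0}.
\]
The corresponding map of lattices has a left inverse over $\Z$. Indeed, the exponent of $v$ recovers the total degree in the $t_j$, and the exponents of $u_1,\dots,u_{\nu+r}$ then recover those of the $t_j$ and the $z_i$. Hence this map is saturated. The image of $P$ is
\[
    f_0=Y^NP\Big(\frac{u_1}{u_0},\dots,\frac{u_{\nu+r}}{u_0}\Big).
\]
For $E\gg0$, it is a form divisible by the square of each variable. Its degree is $d=N\deg Y$, which is prime to $p$ as $\deg Y\equiv1\pmod p$. The variable $y$ occurs only through the factor $y^{pN}$.

Choose $K$ with $Kd\equiv1\pmod p$ and so large that $K>2(p-1)L$, where $L=\lceil3\log_p(Kd)\rceil$. Replace each variable of $f_0$ by a product of $K$ new variables, using disjoint sets of variables. This is again a saturated map of lattices. It produces a form $f$ of degree $D=Kd>p$ in $n=K(\nu+r+3)$ variables, which we index by $\Z/n\Z$ in any order. The form $f$ is divisible by $(x_1\cdots x_n)^2$, and $\partial_i(f)=0$ for $i$ in the block replacing $y$. So $F=f+G$ is smooth by Lemma~\ref{lem:smooth}.

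Let $\lambda\in\Lambda$. Every point of $\lambda\Delta(f)$ has positive coordinates, so $S(f,\lambda)\subset\omega$. Lemma~\ref{lem:homogeneous}, Proposition~\ref{prop:klein} and item~\ref{stable:lattice} of Lemma~\ref{lem:stable} now give
\[
    m_F(\lambda)=\dim\big(S(F,\lambda)\cap\omega\big)=\dim S(f,\lambda)=\dim S(P,\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
The conditions are necessary by Lemma~\ref{lem:necessary}. Conversely, let $m$ have finite support and satisfy $m\circ\sigma=m$. Choose $q\geq3$ such that $q-1$ is divisible by the given integer and by the denominators of all the elements of the support of $m$. Let $P$ be as in Proposition~\ref{prop:laurent}, and apply Proposition~\ref{prop:smoothing} with $N=q-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Part~\ref{roots:smooth} implies Part~\ref{roots:any}, and Part~\ref{roots:any} implies Part~\ref{roots:set} by items~\ref{basic:discrete} and~\ref{basic:dynamics} of Proposition~\ref{prop:basic}. Given $O$ as in Part~\ref{roots:set}, apply Theorem~\ref{thm:mult} to the indicator function of $O$. This gives a smooth form over $\Fp$ whose $F$-jumping numbers in $\Lambda$ are exactly the elements of $O$. As $1$ is always an $F$-jumping number, its set of Bernstein--Sato roots is $\Sigma$.
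\end{proof}

\begin{example}\label{ex:seven}
\textup{Let $p=7$, $g=z^{-1}(1+z)^2$ and $P=t^3g$. For $\lambda\in\Lambda$, the polytope $\lambda\Delta(P)=\{3\lambda\}\times[-\lambda,\lambda]$ contains a lattice point only if $\lambda\in\{\frac13,\frac23\}$, and then it contains exactly one. We have}
\[
    U(P^2t)=\binom42t=6t,\qquad U(P^4t^2)=\binom84t^2=0,
\]
\textup{so $S(P,\frac13)$ is one dimensional and all the other $S(P,\lambda)$ vanish. The saturated substitution $t\mapsto u_0u_1vy^7$, $z\mapsto u_1/u_0$ takes $P$ to}
\[
    f_0=u_0^2u_1^2(u_0+u_1)^2v^3y^{21},
\]
\textup{which has degree $30$. Replace each of the four variables by a product of $K=172$ variables, and call the result $f$. Then $n=688$ and $D=5160\equiv1\pmod7$, and we can take $L=14$, as $7^{14}>5160^3$ and $172>12\cdot14$. As in the proof of Proposition~\ref{prop:smoothing}, the form}
\[
    F=f+\sum_{i\in\Z/688\Z}x_i^{5159}x_{i+1}
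\]
\textup{is smooth, and $b_F(s)=(s+1)(s+\frac13)$. By contrast, the complex Bernstein--Sato polynomial of any form over $\Z$ lifting $F$ has the $4472$ roots $-\frac j{5160}$, for $688\leq j\leq5159$, in the interval $(-1,0)$.}
\end{example}

\begin{remark}
\textup{The number of variables in our construction depends on $\Sigma$ and is very large. We do not determine which sets of roots occur in a fixed number of variables. We also do not control the $F$-jumping numbers whose denominators are divisible by $p$, except through their classes modulo $\Z[\frac1p]$.}
\end{remark}

\section{Classes of $F$-Jumping Numbers and Cyclic Covers}\label{sec:applications}

In this section, we deduce the two corollaries stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Since $\Q=\Z_{(p)}+\Z[\frac1p]$ and $\Z_{(p)}\cap\Z[\frac1p]=\Z$, the natural map $\Lambda\cup\{1\}\to\Q/\Z[\frac1p]$ is a bijection. It sends $1$ to $0$, and it identifies $\sigma$ with multiplication by $p$ on the nonzero classes.

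Let $\lambda$ be an $F$-jumping number of $f$. It is rational, so we can choose $q$ with $q\lambda\in\Z_{(p)}$ and $(q-1)\lambda\in\Z[\frac1p]$. By item~\ref{basic:dynamics} of Proposition~\ref{prop:basic}, the element of $(0,1]$ congruent to $q\lambda$ modulo $\Z$ is an $F$-jumping number. It lies in $\Lambda\cup\{1\}$ and has the same class as $\lambda$. Thus the image of the set of all $F$-jumping numbers equals the image of the negatives of the Bernstein--Sato roots, and the result follows from Theorem~\ref{thm:roots}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:covers}]
For $0<j<N$, let $m(\frac jN)$ be the multiplicity of the character $\zeta\mapsto\zeta^j$ in $V\otimes_{\Fp}k$, and let $m$ vanish on the rest of $\Lambda$. As $V$ is defined over $\Fp$, we have $m\circ\sigma=m$. By Theorem~\ref{thm:mult}, there is a smooth form $F\in\Fp[x_1,\dots,x_n]$ with $n\geq2$ and $m_F=m$, whose degree $D$ is divisible by $N$ and prime to $p$. Then $X=\{y^D=F\}$ is smooth, and the finite projection $X\to\PP^{n-1}$ gives
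\[
    H^{n-1}(X,\mathcal O_X)=\bigoplus_{j=1}^{D-1}H^{n-1}\big(\PP^{n-1},\mathcal O(-j)\big)\,y^j.
\]
The group $\mu_D(k)$ acts on the $j$th summand through the character $\zeta\mapsto\zeta^j$.

The space $H^{n-1}(\PP^{n-1},\mathcal O(-j))$ has a basis consisting of the \v Cech classes $x^{-\gamma}$, where $x^\gamma$ runs over the monomials of $\omega_j$. So $(\eta,h)\mapsto\CT(\eta h)$ is a perfect pairing between this space and $\omega_j$. Choose $q\equiv1\pmod D$, and put $a=\frac jD(q-1)$. The $e$th power of Frobenius sends $\eta y^j$ to $F^a\eta^qy^j$, and
\[
    \CT(F^a\eta^qh)=\CT\big(\eta\,U^e(F^ah)\big)^q.
\]
Hence the part of the $j$th summand on which Frobenius is bijective has dimension equal to the stable rank of $U^e\circ F^a$ on $\omega_j$. By Lemmas~\ref{lem:stable} and~\ref{lem:homogeneous}, this is $m(\frac jD)$.

By the Artin--Schreier sequence, $H^{n-1}_{\textup{\'et}}(X,\Fp)\otimes_{\Fp}k$ is equivariantly isomorphic to the part of $H^{n-1}(X,\mathcal O_X)$ on which Frobenius is bijective. So each character $\zeta\mapsto\zeta^j$, for $0<j<D$, occurs in it with multiplicity $m(\frac jD)$, and the trivial character does not occur. The same holds for $V\otimes_{\Fp}k$. Since $p\nmid D$, these multiplicities determine an $\Fp$-representation of $\mu_D(k)$ up to isomorphism, and the result follows.
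\end{proof}

\begin{remark}
\textup{The assumption that $V$ has no nonzero invariants is necessary in Corollary~\ref{cor:covers}, since the invariant part of $H^{n-1}(X,\mathcal O_X)$ is $H^{n-1}(\PP^{n-1},\mathcal O)=0$ for $n\geq2$.}
\end{remark}

\end{document}
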